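\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{The Exact Minimum Subpacketization of Placement Delivery Arrays One Unit Below the Optimal Coded Caching Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a coded caching system with $K$ users, each storing a fraction $t/K$ of the library. Placement delivery arrays (PDAs) describe the schemes with identical uncoded placement and one-shot delivery. Their largest coded caching gain is $t+1$, which the Maddah-Ali--Niesen scheme attains with $\binom Kt$ packets per file. For $K=qt$, the partition PDA of Yan \textit{et al.} attains gain $t$ with $q^{t-1}$ packets. We determine whether another PDA can do so with fewer.
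First, we prove that $q^{t-1}$ is the exact minimum among regular PDAs for all $q,t\ge2$, and among all PDAs whenever $t\ge10q$. To our knowledge, this was known only for $q=2$. We also show that, for $t\ge3$, the optimal arrays in these cases are exactly those obtained from Latin hypercubes.
The proof for irregular arrays gives a general converse bound, which also determines the minimum subpacketization at memory ratio $1-1/q$ for $K\ge10q^2$.
Finally, for gain $t-\delta$, we construct PDAs with small caches from the perfect matchings of a complete partite hypergraph. Together with the converse, they show that the minimum subpacketization in this regime is $q^{t-\delta-1}e^{-\delta t}$, up to a factor that is polynomial in $t$ for each fixed $\delta$.
\end{abstract}

\section{Introduction}

In the coded caching problem of Maddah-Ali and Niesen~\cite{MN}, a server with $N$ files serves $K$ users over a shared link. Each user fills a cache of $M$ files before the demands are known. The server then broadcasts coded packets, each of which is useful to several users. The average number of users served by one packet is the \emph{coded caching gain}. To obtain a large gain, each file must be split into many packets. Their number $F$, the \emph{subpacketization}, limits the gain that is available with files of finite size~\cite{SJTLD}.

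Yan \textit{et al.}~\cite{YCTC} introduced the placement delivery array (PDA) to study the tradeoff between these two quantities. PDAs describe exactly the schemes with identical uncoded placement and one-shot delivery~\cite[Lemma~2]{CHWW}. Throughout the paper, $t=KM/N$.

\subsection{Gain $t+1$}
For an integer $t$, the scheme in~\cite{MN}, which we call the MN scheme, has gain $t+1$ and load $(K-t)/(t+1)$. For $N\ge K$, this load is optimal under uncoded placement~\cite{WTP,YMA}. The subpacketization is $\binom Kt$, and Yan \textit{et al.}~\cite{YCTC} proved that no regular PDA with gain $t+1$ has fewer rows. Cheng \textit{et al.}~\cite{CYTJ} extended this optimality result and derived further Pareto-optimal arrays from the MN scheme.

\subsection{Gain at most $t$}
Giving up one unit of gain reduces the subpacketization exponentially. For $M/N=1/q$ and $K=qt$, the \emph{partition PDA} of~\cite{YCTC} has gain $t$, load $q-1$, and $q^{t-1}$ rows. Tang and Ramamoorthy~\cite{TR} obtained the same parameters from single parity-check codes. Larger reductions, at higher loads, have been obtained from hypergraphs~\cite{SZG}, strong edge colorings~\cite{YTCC}, and Ruzsa--Szemer\'edi graphs~\cite{STD}. Cheng \textit{et al.}~\cite{CLTW} asked whether the subpacketization of the partition PDA can be lowered at the same load. They showed that it can if \emph{coded} placement is allowed. Their scheme is not a PDA. Table~\ref{tab:known} lists these parameters.

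Less is known about converse bounds. Niu and Cao~\cite{NC} bounded the numbers of integers and columns of a PDA. Cheng \textit{et al.}~\cite{CWZW} proved lower bounds within a family of constructions based on orthogonal arrays. Cheng \textit{et al.}~\cite{CHWW} bounded the load for a fixed subpacketization, and applied their bound to the loads of several families, including the partition PDA. Shangguan \textit{et al.}~\cite{SZG} showed that a constant load requires superlinear subpacketization.

The closest results come from extremal graph theory. A PDA can be viewed as a bipartite graph on its rows and integers, with the edges partitioned into $K$ induced matchings. For $q=2$ and load $1$, each matching has $n/4$ edges, where $n$ is the number of vertices. Fox, Huang and Sudakov~\cite{FHS} proved that such a graph has $K\le(6+o(1))\log_2n$, and obtained the sharp bound for regular graphs. A recent preprint~\cite{Quarter} removes the regularity assumption by an entropy method and studies the cases of equality. We regard the case $q=2$ of our problem as settled by these two works. For $q\ge3$, the matchings have $(q-1)n/q^2<n/4$ edges. Below the threshold $n/4$, a graph can have $n^{\Omega(1/\log\log n)}$ induced matchings of linear size~\cite{FLNRRS}. A logarithmic bound on $K$ must therefore use the unequal sizes of the two sides.

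\begin{table}[t]
\centering
\caption{Coded caching schemes whose load is close to the MN load.}
\label{tab:known}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccl}
\toprule
Scheme & $M/N$ & Load & Subpacketization & Converse\\
\midrule
MN~\cite{MN} & $t/K$ & $\frac{K-t}{t+1}$ & $\binom Kt$ & \cite{YCTC,CYTJ}\\
Partition PDA~\cite{YCTC,TR} & $1/q$ & $q-1$ & $q^{K/q-1}$ & Theorem~\ref{thm:exact}\\
Its conjugate~\cite{YCTC} & $1-1/q$ & $\frac1{q-1}$ & $(q-1)q^{K/q-1}$ & Corollary~\ref{cor:large}\\
Coded placement~\cite{CLTW} & $1/q$ & $q-1$ & $q^{K/(q+1)}$ & not a PDA\\
Theorem~\ref{thm:ladder} & $t/K$ & $\frac{K-t}{t-\delta}$ & $(K/t)^{t-\delta-1}e^{-\delta t}\,t^{O(\delta^2)}$ & Theorem~\ref{thm:ladder}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Motivation and Contributions}
The partition PDA is a standard benchmark for low subpacketization. To our knowledge, it has remained open for every $q\ge3$ whether a PDA with the same number of users, memory ratio and load can have fewer rows. Our contributions are as follows.
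\begin{itemize}
\item We prove that the partition PDA has the minimum subpacketization among all PDAs when $t\ge10q$, and among regular PDAs for all $t\ge2$. For $t\ge3$, we classify the arrays that attain the minimum.
\item We derive a converse bound for arbitrary PDAs, which covers irregular arrays and any memory ratio. It also proves the optimality of the conjugate partition PDA when $K\ge10q^2$.
\item We construct PDAs with gain $t-\delta$ and small caches. They meet the converse within a factor that is independent of $K$ and polynomial in $t$ for fixed $\delta$.
\end{itemize}
The converse proofs attach a set of users to every row and every integer of the array, and reveal the members of such a set one at a time. Revealing in a random order is a standard device in entropy proofs, as in~\cite{Rad}. The use of a second moment of the degrees to control irregularity follows~\cite{FHS}. The proofs below need only standard entropy inequalities~\cite{CT}.

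\subsection{Organization and Notation}
Section~\ref{sec:model} defines PDAs and their labels. Section~\ref{sec:main} states and compares the results. Sections~\ref{sec:regular} and~\ref{sec:general} prove the converse bounds, and Section~\ref{sec:scheme} gives the construction. Section~\ref{sec:conclusion} lists what remains open.

Notation: We write $[a]=\{1,\dots,a\}$ and $(a)^+=\max\{a,0\}$. The falling factorial is $\ff ai=a(a-1)\cdots(a-i+1)$, with $\ff a0=1$. Entropies are in nats. A \emph{tuple} is a sequence of distinct users, and $A\subseteq X$ means that all entries of the tuple $A$ lie in $X$.

\section{System Model}\label{sec:model}

\subsection{Placement delivery arrays}
A $(K,F,Z,S)$ PDA~\cite{YCTC} is an $F\times K$ array $\mathbf P=(p_{f,k})$ with entries in $\{*\}\cup[S]$ that satisfies two conditions.
\begin{itemize}
\item[C1.] Every column contains $Z$ stars.
\item[C2.] If two distinct cells $(f,k)$ and $(f',k')$ contain the same integer, then $p_{f,k'}=p_{f',k}=*$.
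\end{itemize}
By C2, equal integers lie in distinct rows and distinct columns. We allow an integer of $[S]$ to be unused, which only enlarges the class covered by our converse bounds. The array is \emph{$g$-regular} if every integer occurs exactly $g$ times. The associated scheme has two phases.

$\bullet$ {\bf Placement phase:} Each file is split into $F$ packets. User $k$ stores packet $f$ of every file if $p_{f,k}=*$.

$\bullet$ {\bf Delivery phase:} For each $s\in[S]$, the server sends the sum, over all cells with $p_{f,k}=s$, of packet $f$ of the file requested by user $k$.

Thus $t=KZ/F$, the load is $R=S/F$, and the gain is $(K-t)/R$.

\subsection{The partition PDA}
Let $\mathcal C\subseteq[q]^t$ be a code with $q^{t-1}$ words and minimum Hamming distance at least $2$. Such codes are equivalent to Latin hypercubes, and the single parity-check code is an example. The array $\mathbf P_{\mathcal C}$ has rows $\mathbf c\in\mathcal C$ and columns $(i,b)\in[t]\times[q]$. Its entry is a star if $c_i=b$. Otherwise, its entry is the word obtained from $\mathbf c$ by replacing $c_i$ with $b$. The words outside $\mathcal C$ serve as the integers.

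A word $\mathbf w\notin\mathcal C$ occurs exactly once in each column $(i,w_i)$, namely in the unique row that agrees with $\mathbf w$ outside position $i$. That row has stars in the other $t-1$ columns of $\mathbf w$. Hence $\mathbf P_{\mathcal C}$ is a $t$-regular $(qt,\,q^{t-1},\,q^{t-2},\,(q-1)q^{t-1})$ PDA.

\subsection{Labels}
Let $\Omega$ be the disjoint union of the set of rows and the set of integers, and let $n=|\Omega|=F+S$. Each $\omega\in\Omega$ has a \emph{label} $X_\omega\subseteq[K]$. For a row $f$, the label is the set of columns in which $f$ has a star. For an integer $s$, it is the set of columns in which $s$ occurs. The \emph{owner} of a cell is
\[
\omega(f,k)=\begin{cases}f,&p_{f,k}=*,\\ p_{f,k},&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:labels}
The map $(f,k)\mapsto(\omega(f,k),k)$ is a bijection from the cells onto the pairs $(\omega,k)$ with $k\in X_\omega$. Moreover,
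\begin{equation}\label{eq:contain}
X_{\omega(f,k)}\setminus\{k\}\subseteq X_f .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The map is a bijection because an integer occurs at most once in a column. Inclusion~\eqref{eq:contain} is trivial for a star, and is C2 for an integer.
\end{IEEEproof}

We call the row of the cell corresponding to $(\omega,k)$ the \emph{row of $(\omega,k)$}. For a cell $(f,k)$, we write
\[
x=|X_{\omega(f,k)}|,\qquad y=|X_f|.
\]
Then $1\le x\le y+1$, and $x=y$ for a star. Each $\omega$ owns $|X_\omega|$ cells. With $Y=KZ$ denoting the total number of stars, we therefore have
\begin{equation}\label{eq:sums}
\sum_{\rm cells}\frac1x\le n,\qquad \sum_{\rm cells}y=KY .
\end{equation}

\section{Main Results and Performance Analysis}\label{sec:main}

Our first theorem determines the minimum subpacketization at gain $t$. Its proof is in Sections~\ref{sec:regular} and~\ref{sec:general}, with the equality case in Appendix~\ref{app:equality}.

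\begin{theorem}[Optimality of the partition PDA]\label{thm:exact}
Let $q,t\ge2$ be integers and $K=qt$. Let $\mathbf P$ be a $(K,F,Z,S)$ PDA with $Z/F=1/q$ and $S/F\le q-1$. Assume that
\begin{itemize}
\item[(a)] $t\ge10q$, or
\item[(b)] every integer occurs at least $t$ times.
\end{itemize}
Then
\[
F\ge q^{t-1}.
\]
For $t\ge3$, equality holds if and only if $\mathbf P$ is some $\mathbf P_{\mathcal C}$, up to permuting rows and columns and renaming integers. \hfill$\square$
\end{theorem}

Condition (b) holds for every regular PDA with load at most $q-1$. Case (a) is a consequence of the next bound, which needs no regularity or divisibility. It is proved in Section~\ref{sec:general}.

\begin{theorem}[General converse bound]\label{thm:general}
Let $\mathbf P$ be a $(K,F,Z,S)$ PDA and $t=KZ/F$. If $m$ is a real number with $10\le m\le t$ and $S/F\le K/m-1$, then
\begin{equation}\label{eq:general}
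\frac Km\,F\;\ge\;F+S\;\ge\;\Big(\frac Km\Big)^{m}\exp\Big(-m(t-m)-\Big(\frac{10}m-\frac mK\Big)^{+}\Big).
\end{equation}
\hfill$\square$
\end{theorem}

In particular, consider the arrays that satisfy the memory and load assumptions of Theorem~\ref{thm:exact} but neither (a) nor (b). For $t\ge10$, they still have $F\ge e^{-10/t}q^{t-1}$, uniformly in $q$. The proof of Theorem~\ref{thm:general} also covers large caches, as shown in Appendix~\ref{app:large}.

\begin{corollary}[Large caches]\label{cor:large}
Let $q\ge2$ and $m\ge10q$ be integers, and let $K=qm$. The minimum number of rows of a PDA with $K$ columns, memory ratio $1-1/q$ and load at most $1/(q-1)$ is $(q-1)q^{m-1}$. \hfill$\square$
\end{corollary}

Finally, we consider smaller gains. Let $F^\star(K,t,g)$ be the minimum number of rows of a PDA with $K$ columns, $KZ/F=t$ and gain at least $g$. The following theorem is proved in Section~\ref{sec:scheme}.

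\begin{theorem}[Gain $t-\delta$]\label{thm:ladder}
Let $t$ and $\delta\ge1$ be integers with $g=t-\delta\ge10$. For every $K>t$, with $q=K/t$,
\begin{equation}\label{eq:ladderlow}
F^\star(K,t,g)\ge q^{g-1}e^{-\delta t}.
\end{equation}
If $K=t^{\delta+1}c$ for a prime power $c\ge t$, then a $g$-regular PDA achieves
\begin{equation}\label{eq:ladderup}
F=\ff{(t-1)}{\delta}\,(t!)^{\delta}c^{g-1}\le t^{\delta(\delta+4)}\,q^{g-1}e^{-\delta t}.
\end{equation}
\hfill$\square$
\end{theorem}

\subsection{Theoretical Comparisons}

$\bullet$ {\bf Comparison with the MN scheme:} When $K\gg t^2\gg1$, we have $\binom Kt\approx q^te^t/\sqrt{2\pi t}$. This is the expression $q^{g-1}e^{-\delta t}$ at $\delta=-1$, up to a factor polynomial in $t$. Theorem~\ref{thm:exact} is the case $\delta=0$. Thus, in the regime of Theorem~\ref{thm:ladder}, each unit of gain that is given up divides the minimum subpacketization by $qe^t$, up to polynomial factors in $t$.

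$\bullet$ {\bf Comparison with the partition PDA of gain $g$:} When $g$ divides $K$, one can obtain gain $g$ by leaving part of the memory unused and applying the partition PDA. This requires $(K/g)^{g-1}$ rows. The array in~\eqref{eq:ladderup} improves on this expression by a factor of at least $e^{\delta t}t^{-\delta(\delta+4)}$.

$\bullet$ {\bf Comparison with coded placement:} The scheme of~\cite{CLTW} has subpacketization $q^{K/(q+1)}$ at load $q-1$. By Theorem~\ref{thm:exact}, it is exponentially better than \emph{every} PDA with that load and memory ratio, for each fixed $q$.

$\bullet$ {\bf Comparison with the acyclic bound:} The usual converse for a given uncoded placement is the acyclic bound~\cite{WTP}. For an ordering of the users, it averages over the rows the number of users that precede the first star. This bound cannot yield Theorem~\ref{thm:exact}, as the following placement shows.

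Draw $\lceil K^5\ln K\rceil$ independent uniform $t$-subsets of $[K]$, and use all their cyclic shifts as row labels. For a fixed ordering, the bound is an average of $\lceil K^5\ln K\rceil$ independent variables in $[0,K]$. Their mean is $(K-t)/(t+1)\le q-1-1/K$. By Hoeffding's inequality, the bound reaches $q-1$ with probability at most $K^{-2K}<1/K!$. Hence some placement with at most $K^7$ rows has acyclic bound below $q-1$ for every ordering.

\subsection{Numerical Comparisons}
For $K=120$ and $M/N=1/3$, the MN scheme has load $80/41$ and about $1.1\times10^{32}$ packets per file. At load $2$, the exact minimum for PDAs is $3^{39}\approx4.1\times10^{18}$.

For $t=31$ and $K=31^3$, the MN scheme has gain $32$ and about $10^{104.8}$ packets. The partition PDA has gain $31$ and about $10^{89.5}$ packets. At gain $30$, Theorem~\ref{thm:ladder} places the minimum between $10^{73.0}$ and $10^{78.7}$.

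\section{Proof of Theorem~\ref{thm:exact}: Converse Under Condition (b)}\label{sec:regular}

\subsection{The entropy argument}
We prove a slightly more general statement. Taking $g=t$ in it gives the bound of Theorem~\ref{thm:exact} under (b).

\begin{proposition}\label{prop:regular}
Let $g$ be an integer with $2\le g\le t$. If every integer of a PDA occurs at least $g$ times, then
\[
F\ge (K/t)^{g-1}e^{-(g-2)(t-g)}.
\]
\end{proposition}
\begin{IEEEproof}
Every row has at least $g-1$ stars. This follows from~\eqref{eq:contain} if the row contains an integer, and from $K\ge g$ otherwise. So every label has at least $g-1$ elements.

Choose $\omega\in\Omega$ with probability $|X_\omega|/(KF)$. These probabilities sum to one by Lemma~\ref{lem:labels}. List $X_\omega$ in a uniformly random order $a_1,a_2,\dots$, and let $A_i=(a_1,\dots,a_i)$. Below, expectations of functions of $x$ and $y$ refer to a uniformly random cell.

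Fix $0\le i\le g-2$, and let $f_i$ be the row of $(\omega,a_{i+1})$. The cell $(f_i,a_{i+1})$ is uniform. Given this cell, $A_i$ is uniform on $\ff{(x-1)}i$ tuples. By~\eqref{eq:contain}, $A_i\subseteq X_{f_i}$. Therefore
\begin{align}
H(f_i,a_{i+1},A_i)&=\ln(KF)+\E\ln\ff{(x-1)}i,\notag\\
H(f_i,A_i)&\le\ln F+\E\ln\ff yi.\label{eq:b}
\end{align}
It follows that
\begin{equation}\label{eq:a}
H(a_{i+1}\mid A_i)\ge H(a_{i+1}\mid A_i,f_i)\ge\ln K+\E\ln\frac{\ff{(x-1)}i}{\ff yi}.
\end{equation}

For an upper bound on $H(A_{g-1})$, let $f^*=\omega$ if $\omega$ is a row. Otherwise, let $f^*$ be the row of $(\omega,a_g)$. Then $f^*$ is distributed as the row of a uniform cell, and $A_{g-1}\subseteq X_{f^*}$. Hence
\begin{equation}\label{eq:c}
H(A_{g-1})\le H(f^*,A_{g-1})\le\ln F+\E\ln\ff y{g-1}.
\end{equation}

For $z>g-2$, define
\[
U(z)=\sum_{i=1}^{g-2}\ln\ff{(z-1)}i=\sum_{j=1}^{g-2}(g-1-j)\ln(z-j).
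\]
This function is concave and nondecreasing, and $0\le U'(g)\le g-2$. Also, $\sum_{i=0}^{g-1}\ln\ff yi=(g-1)\ln y+U(y)$. Summing~\eqref{eq:a} over $i$ and comparing with~\eqref{eq:c} gives
\begin{equation}\label{eq:reg}
\ln F\ge(g-1)\big(\ln K-\E\ln y\big)-\E\big[U(y)-U(x)\big].
\end{equation}

Since $\E y=t$, we have $\E\ln y\le\ln t$. A star contributes zero to the last expectation. An integer cell has $x\ge g$, so it contributes at most $U(y)-U(g)\le U'(g)(y-g)$. A row with $y$ stars has a fraction $1-y/K$ of integer cells, and $(1-y/K)(y-g)$ is concave in $y$. Thus
\[
\E\big[U(y)-U(x)\big]\le U'(g)(1-t/K)(t-g)\le(g-2)(t-g).
\]
Substitution into~\eqref{eq:reg} completes the proof.
\end{IEEEproof}

\subsection{An Example with $q=2$ and $t=3$}
Table~\ref{tab:example} shows $\mathbf P_{\mathcal C}$ for the binary even-weight code. Its four rows and four integers carry the eight binary words as labels.

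\begin{table}[t]
\centering
\caption{The partition PDA for $q=2$ and $t=3$, with alphabet $\{0,1\}$.}
\label{tab:example}
\begin{tabular}{c|cccccc}
\toprule
 &$(1,0)$&$(1,1)$&$(2,0)$&$(2,1)$&$(3,0)$&$(3,1)$\\
\midrule
000&$*$&100&$*$&010&$*$&001\\
011&$*$&111&001&$*$&010&$*$\\
101&001&$*$&$*$&111&100&$*$\\
110&010&$*$&100&$*$&$*$&111\\
\bottomrule
\end{tabular}
\end{table}

When all labels have size $t$, as here, the argument reduces to counting. Let $\rho(A)$ count the rows whose labels contain a set $A$. Let $\beta(A)$ count all elements of $\Omega$ whose labels contain $A$. Initially, $\beta(\emptyset)=q\rho(\emptyset)$.

Summing either count over the one-element extensions of $A$ multiplies it by $t-|A|$. So if $\beta(A)\ge q\rho(A)>0$ and $|A|\le t-2$, some extension $A'$ has $\beta(A')\ge q\rho(A')>0$. Lemma~\ref{lem:labels} gives $\beta(A')\le\rho(A)$, and hence $\rho(A')\le\rho(A)/q$. After $t-1$ steps, we obtain $F\ge q^{t-1}$.

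In Table~\ref{tab:example}, adding the users $(1,0)$ and $(2,0)$ takes $(\rho,\beta)$ from $(4,8)$ to $(2,4)$ and then to $(1,2)$. For labels of unequal sizes, the two counts are multiplied by different factors. The next section deals with this.

\section{Proof of Theorem~\ref{thm:general}: Converse for Arbitrary PDAs}\label{sec:general}

Fix a real number $m$ with $10\le m\le K$, and define
\[
q=\frac Km,\qquad \varepsilon=\frac{\frac32\ln m-\frac15}{m},\qquad \lambda=1-\varepsilon,\qquad \Delta=1+\ln\frac m{10}.
\]
The quantity $\varepsilon$ decreases in $m$ on this range. So $0<\varepsilon<1/3$ and $\varepsilon m>3$. For integers $x\ge1$ and $y\ge x-1$, let
\[
\ell(x,y)=\sum_{i=0}^{x-1}\ln\frac{\ff yi}{\ff xi}.
\]
This is the entropy cost of a cell whose row label and owner label have different sizes. It obeys the following elementary inequality, proved in Appendix~\ref{app:pointwise}.

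\begin{lemma}\label{lem:pointwise}
For all integers $x\ge1$ and $y\ge x-1$,
\begin{equation}\label{eq:pointwise}
\ell(x,y)+\Delta\,\mathbf 1_{\{x=y+1\}}\le\lambda\big[x(y-x)+(x-m)^2\big].
\end{equation}
The inequality is strict unless $x=y=m$.
\end{lemma}

\begin{proposition}\label{prop:key}
Every PDA with $K$ columns, $F$ rows, $Y$ stars and $n=F+S$ satisfies
\begin{equation}\label{eq:key}
n\ln n\ge KF(1+\ln q)-qY-\lambda\big(KY-2mKF+m^2n\big)-F\Big(\frac{10q}m-1\Big)^+ .
\end{equation}
\end{proposition}
\begin{IEEEproof}
$\bullet$ {\bf Step 1: Revealing a label.}
For a tuple $A$ of length $i$, define
\[
W(A)=\sum_{\omega:\,A\subseteq X_\omega}\frac1{\ff{|X_\omega|}i}.
\]
Thus $W(\emptyset)=n$. Let $A_0,A_1,\dots$ be the prefixes of an ordering of $X_\omega$. The full ordering has $W\ge1/|X_\omega|!$, so
\[
\ln n+\ln|X_\omega|!\ge\sum_{i<|X_\omega|}\ln\frac{W(A_i)}{W(A_{i+1})}.
\]
Average over the orderings and sum over $\omega$. Writing $(A,k)$ for $A$ followed by a new user $k$, we obtain
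\begin{equation}\label{eq:step1}
n\ln n+\sum_\omega\ln|X_\omega|!\ge\sum_{A,k}W(A,k)\ln\frac{W(A)}{W(A,k)}.
\end{equation}
Terms of weight zero are omitted here and below.

$\bullet$ {\bf Step 2: Splitting the sum by rows.}
For a cell $(f,k)$ and a tuple $A$ of length $i$, let
\[
w_f(A,k)=\begin{cases}1/\ff x{i+1},&A\subseteq X_{\omega(f,k)}\setminus\{k\},\\0,&\text{otherwise.}\end{cases}
\]
Let $w_f(A)=\sum_kw_f(A,k)$, increased by $1/|X_f|!$ if $A$ is an ordering of $X_f$. Lemma~\ref{lem:labels} gives $W(A,k)=\sum_fw_f(A,k)$. Furthermore,
\[
W(A)=\sum_kW(A,k)+\sum_{\omega:\,A\text{ orders }X_\omega}\frac1{|X_\omega|!}\ge\sum_fw_f(A).
\]
By the log-sum inequality, the right side of~\eqref{eq:step1} is at least $\sum_fJ_f$, where
\[
J_f=\sum_{A,k}w_f(A,k)\ln\frac{w_f(A)}{w_f(A,k)}.
\]

$\bullet$ {\bf Step 3: The contribution of one row.}
Fix a row $f$ with $y$ stars, and let $x_k=|X_{\omega(f,k)}|$. By~\eqref{eq:contain}, only tuples $A\subseteq X_f$ contribute to $J_f$. Let $J_{f,i}$ be the contribution of those of length $i$, for $0\le i\le y$. For a fixed $k$ with $x_k>i$, the weights $w_f(A,k)$ of these tuples sum to $1/x_k$. Define
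\[
G_{f,i}=\sum_{k:\,x_k>i}\frac1{x_k}\Big[1+\ln q+\ln\frac{\ff{x_k}{i+1}}{\ff yi}\Big].
\]

First let $i<y$, so that $w_f(A)=\sum_kw_f(A,k)$. Apply $u\ln u\ge u\ln v+u-v$ with $u=w_f(A)$ and $v=q/\ff yi$. Summing over the $\ff yi$ tuples in $X_f$ gives
\begin{equation}\label{eq:low}
J_{f,i}\ge G_{f,i}-q.
\end{equation}

Now let $i=y$. Let $\kappa$ be the number of columns with $x_k=y+1$, and put $z=\kappa/(y+1)$. For each ordering $A$ of $X_f$, these columns have $w_f(A,k)=1/(y+1)!$, and $w_f(A)=(\kappa+y+1)/(y+1)!$. Therefore
\[
J_{f,y}=z\ln\big((y+1)(1+z)\big),\qquad G_{f,y}=z\ln\big(eq(y+1)\big).
\]
Put $\eta=10q/m$, so that $eq=e^\Delta\eta$. Using $\ln u\le u-1$, we get
\begin{equation}\label{eq:top}
G_{f,y}-J_{f,y}=z\Delta+z\ln\frac\eta{1+z}\le z\Delta+\frac{z(\eta-1)}{1+z}\le z\Delta+(\eta-1)^+ .
\end{equation}

Since $\ff x{i+1}=(x-i)\ff xi$, we have $\sum_{i<x}\ln(\ff x{i+1}/\ff yi)=\ln x!-\ell(x,y)$. Adding~\eqref{eq:low} for $i<y$ and using~\eqref{eq:top} yields
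\[
J_f\ge\sum_{k=1}^K\Big[1+\ln q+\frac{\ln x_k!-\ell(x_k,y)-\Delta\mathbf 1_{\{x_k=y+1\}}}{x_k}\Big]-qy-(\eta-1)^+ .
\]

$\bullet$ {\bf Step 4: Summing over the rows.}
By Lemma~\ref{lem:labels}, the terms $(\ln x!)/x$ sum over all cells to $\sum_\omega\ln|X_\omega|!$. They cancel the same term in~\eqref{eq:step1}, leaving
\[
n\ln n\ge KF(1+\ln q)-qY-F(\eta-1)^+-\sum_{\rm cells}\frac{\ell(x,y)+\Delta\mathbf 1_{\{x=y+1\}}}x .
\]
Lemma~\ref{lem:pointwise} and~\eqref{eq:sums} bound the last sum by
\begin{equation}\label{eq:last}
\lambda\sum_{\rm cells}\Big(y-2m+\frac{m^2}x\Big)\le\lambda\big(KY-2mKF+m^2n\big).
\end{equation}
This proves~\eqref{eq:key}.
\end{IEEEproof}

We now prove Theorem~\ref{thm:general}. Its assumptions give $Y=tF$ and $n\le qF$, and the latter is the first inequality of~\eqref{eq:general}. They also give
\[
KF-qY=-qF(t-m),\qquad KY-2mKF+m^2n\le KF(t-m).
\]
Since $KF=qFm$, Proposition~\ref{prop:key} implies
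\begin{equation}\label{eq:chain}
qF\ln n\ge n\ln n\ge qF\Big[m\ln q-(1+\lambda m)(t-m)-\Big(\frac{10}m-\frac1q\Big)^+\Big].
\end{equation}
Finally, $1+\lambda m\le m$ because $\varepsilon m>1$. This proves~\eqref{eq:general}.

Taking $m=t\ge10q$ gives $qF\ge q^t$, which is the bound of Theorem~\ref{thm:exact} under (a).

\section{Proof of Theorem~\ref{thm:ladder}: Converse and Construction}\label{sec:scheme}

\subsection{Converse}
A PDA with gain at least $g$ has $S/F\le(K-t)/g\le K/g-1$. Theorem~\ref{thm:general} with $m=g$ gives
\[
F\ge(K/g)^{g-1}e^{-g\delta-10/g}.
\]
We have $K/g\ge q$ and $t\delta-g\delta=\delta^2\ge10/g$. This proves~\eqref{eq:ladderlow}.

\subsection{Construction}
Let $h=\delta+1$. We call the elements of $[t]^h$ \emph{edges}, and call two edges \emph{disjoint} if they differ in every coordinate. A \emph{perfect matching} is a set of $t$ pairwise disjoint edges. There are $(t!)^\delta$ perfect matchings.

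The users are the colored edges $(\mathbf e,b)\in[t]^h\times\mathbb F_c$, so that $K=t^hc$. Fix distinct elements $\alpha_1,\dots,\alpha_t\in\mathbb F_c$, and let $\Lambda=\ff{(t-1)}\delta$. We color the edges by a Reed--Solomon code, in line with the use of codes and orthogonal arrays in~\cite{TR,CWZW}.

\subsubsection{Placement}
A row is a triple $f=(\mathcal M,\varphi,r)$. Here $\mathcal M$ is a perfect matching, $\varphi$ is a polynomial over $\mathbb F_c$ of degree less than $g-1$, and $r\in[\Lambda]$. The stars of this row are in the columns
\[
X_f=\{(\mathbf e,\varphi(\alpha_{e_1})):\mathbf e\in\mathcal M\}.
\]
Thus $F=\Lambda(t!)^\delta c^{g-1}$. Each edge lies in a fraction $t^{-\delta}$ of the perfect matchings, and receives each color from a fraction $1/c$ of the polynomials. So C1 holds with $Z/F=t/K$.

\subsubsection{Types of the remaining cells}
Fix $\mathcal M$, $\varphi$, and a user $k=(\mathbf e,b)\notin X_f$. Let $j=j(\mathcal M,\mathbf e)\in[h]$ be the number of edges of $\mathcal M$ that are not disjoint from $\mathbf e$. Consider the $(g-1)$-subsets $B\subseteq X_f$ whose edges are all disjoint from $\mathbf e$. Their number is
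\[
\binom{t-j}{g-1}=\binom{t-j}{h-j}.
\]
This positive integer divides $(t-j)(t-j-1)\cdots(t-h+1)$, and hence divides $\Lambda$.

Distribute the $\Lambda$ cells $((\mathcal M,\varphi,r),k)$ equally among these sets $B$. A cell assigned to $B$ is said to have \emph{type} $G=B\cup\{k\}$. Every type consists of $g$ colored, pairwise disjoint edges.

\subsubsection{Delivery}
We claim that the number of cells of type $G$ in column $k$ is the same for every $k\in G$.

Let $k=(\mathbf e,b)\in G$. The edges of $G\setminus\{k\}$ have distinct first coordinates. Their $g-1$ colors therefore determine the polynomial $\varphi$ of any row whose label contains $G\setminus\{k\}$. Call $G$ \emph{consistent} if one polynomial of degree less than $g-1$ gives all its $g$ colors. This property does not depend on $k$. Such a row has a star in column $k$ exactly when $G$ is consistent and $\mathbf e\in\mathcal M$. So the number of cells in question is
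\begin{equation}\label{eq:count}
\sum_{\mathcal M}\Lambda\Big/\binom{t-j(\mathcal M,\mathbf e)}{g-1}.
\end{equation}
The sum runs over the perfect matchings that contain the edges of $G\setminus\{k\}$. If $G$ is consistent, those that also contain $\mathbf e$ are omitted.

Let $k'=(\mathbf e',b')$ be another member of $G$. In each coordinate $u\in[h]$, exchange the values $e_u$ and $e'_u$. This permutation of $[t]^h$ preserves disjointness, exchanges $\mathbf e$ and $\mathbf e'$, and fixes the other edges of $G$. It maps the sum~\eqref{eq:count} for $k$ term by term to the sum for $k'$. The claim follows.

We can therefore partition the cells of type $G$ into groups, each with one cell in every column of $G$. Give each group its own integer. If $(f,k)$ and $(f',k')$ are distinct cells of one group, then $k'\in G\setminus\{k\}\subseteq X_f$, and likewise $k\in X_{f'}$. Hence C2 holds, and the array is $g$-regular.

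\subsubsection{Subpacketization}
We have $q=t^\delta c$ and $t!\le e\,t^{t+1/2}e^{-t}$. Thus
\[
\frac F{q^{g-1}}=\Lambda\Big(\frac{t!}{t^{g-1}}\Big)^\delta\le\big(e\,t^{\delta+5/2}e^{-t}\big)^\delta\le t^{\delta(\delta+4)}e^{-\delta t},
\]
which proves~\eqref{eq:ladderup}.

\section{Conclusion}\label{sec:conclusion}
For every memory ratio $1/q$ and every number of users $K\ge10q^2$ divisible by $q$, we showed that the partition PDA has the fewest rows among all PDAs with its load. Among regular PDAs, this holds without the lower bound on $K$. For small caches, we also determined the minimum subpacketization at gain $t-\delta$ up to a factor $t^{O(\delta^2)}$.

Three questions remain open. For irregular arrays with $q\ge3$ and $t<10q$, we have not proved exact optimality, and our bound loses a factor of at most $e^{10/t}$ when $t\ge10$. Our construction for gain $t-\delta$ needs $q\ge t^{\delta+1}$, so it does not show that~\eqref{eq:ladderlow} is tight at a constant memory ratio. Finally, our bounds concern PDAs. They do not decide whether uncoded placement with a delivery that is not one-shot can use fewer than $q^{t-1}$ packets at load $q-1$.

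\appendices

\section{Proof of Lemma~\ref{lem:pointwise}}\label{app:pointwise}
Let $d=y-x\ge-1$ and $s=x-m$. Collecting equal factors gives
\[
\ell(x,y)=\sum_{l=2}^x(l-1)\ln\Big(1+\frac dl\Big).
\]
The right side of~\eqref{eq:pointwise} is $\lambda(xd+s^2)$. Recall that $\lambda>2/3$.

$\bullet$ {\bf Case $d=0$.} Here $\ell=0$. The inequality holds, with equality only for $s=0$.

$\bullet$ {\bf Case $d=-1$.} Here $\ell=\ln(x!/x^x)\le1-x+\frac12\ln x$. Using $\ln x\le\ln m+s/m$, the right side of~\eqref{eq:pointwise} exceeds the left side by at least
\[
\lambda s^2+\Big(\varepsilon-\frac1{2m}\Big)s+\Big(\varepsilon m-1-\frac12\ln m-\Delta\Big).
\]
The last bracket equals $\ln10-2.2>0.1$. The coefficient of $s$ lies in $(0,1/3)$, so the first two terms sum to at least $-1/24$. The difference is therefore positive.

$\bullet$ {\bf Case $d\ge1$.} For $x=1$, we have $\ell=0$ and the claim is clear. Let $x\ge2$. Put $\mathsf H_x=\sum_{l\le x}1/l$ and
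\[
\Sigma=\sum_{l=1}^x\frac{l-1}{l+1}=x-2(\mathsf H_{x+1}-1).
\]
For $u\ge0$ and $1\le l\le x$, we have
\[
\ln(1+u)\le\frac12\Big(u+\frac u{1+u}\Big),\qquad \frac{l-1}{l+d}\le\frac{l-1}{l+1}\Big(1-\frac{d-1}{x+d}\Big).
\]
These give
\[
\ell\le d\Big[x-\frac12\mathsf H_x-\mathsf H_{x+1}+1-\frac{(d-1)\Sigma}{2(x+d)}\Big].
\]
Since $\mathsf H_{x+1}>\mathsf H_x>\ln x+0.577$, it follows that
\begin{equation}\label{eq:phi}
\ell-\lambda xd\le d\Big[\phi(x)-\frac{(d-1)\Sigma}{2(x+d)}\Big],\qquad\phi(x)=\varepsilon x-\frac32\ln x+0.14 .
\end{equation}
We must show that the left side is less than $\lambda s^2$. The function $\phi$ is convex, with $\phi(2)<0$ and $\phi(m)=-0.06$. This settles $2\le x\le m$.

Suppose now that $x>m$. Then $x\ge11$ and $\phi(x)<s/3-0.06$. The first ten terms of $\Sigma$ sum to more than $5.5$, and every later term is at least $5/6$. Hence $\Sigma\ge5s/6$ and $\Sigma\ge(x+1)/2$.

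If $d-1\ge4(x+1)$, the fraction in~\eqref{eq:phi} is at least $\frac25\Sigma\ge s/3$, so the bracket is negative. Otherwise, $x+d<5(x+1)$ and the fraction is at least $(d-1)/20$. In that case,
\[
\ell-\lambda xd<\frac{ds}3-\frac{d^2}{20}\le\frac59s^2<\lambda s^2 .
\]
This completes the proof.

\section{The Equality Case of Theorem~\ref{thm:exact}}\label{app:equality}
Every $\mathbf P_{\mathcal C}$ attains equality. Conversely, let $t\ge3$ and $F=q^{t-1}$.

$\bullet$ {\bf Step 1: All labels have size $t$.}
Under (a), we have $n\le qF=q^t$. So~\eqref{eq:chain} with $m=t$ is an equality throughout. Then~\eqref{eq:pointwise} is tight in every cell, which forces $x=y=t$. Inequality~\eqref{eq:last} is also tight, so no integer is unused. Thus (b) holds.

Under (b), every inequality in the proof of Proposition~\ref{prop:regular} with $g=t$ is tight. Strict concavity of the logarithm gives $y=t$ for every row. Since $U$ is strictly increasing for $g\ge3$, we also get $x=t$ for every cell.

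$\bullet$ {\bf Step 2: The users form $t$ groups.}
By~\eqref{eq:contain}, each cell $(f,k)$ determines a unique $j(f,k)\in X_f$ such that
\[
X_{\omega(f,k)}=\big(X_f\setminus\{j(f,k)\}\big)\cup\{k\}.
\]
For a star, $j(f,k)=k$. For each row $f$, the sets $C(f,a)=\{k:j(f,k)=a\}$ with $a\in X_f$ partition $[K]$.

In the random experiment of Proposition~\ref{prop:regular}, the triple $(f_1,a_1,a_2)$ is uniform over all $(f,a,k)$ with $a\in X_f$ and $k\notin C(f,a)$. Equality in~\eqref{eq:b} for $i=1$ says that $a_1$ is uniform on $X_f$ given $f_1=f$. Hence $|C(f,a)|=q$. Equality in the first inequality of~\eqref{eq:a} says that $a_2$ and $f_1$ are independent given $a_1$. Hence $C(f,a)$ does not depend on $f$, and we denote it by $C_a$. Every column has a star, so $C_a$ is defined for every user $a$.

Let $a\in X_f$ and $k\in C_a\setminus\{a\}$, and take any $a'\in X_f\setminus\{a\}$. The label of $\omega=\omega(f,k)$ contains $k$, $a'$ and a third user $k'$. The label of the row of $(\omega,k')$ then contains both $k$ and $a'$, so $C_k\cap C_{a'}=\emptyset$. As this holds for every $a'$, we get $C_k\subseteq C_a$, and therefore $C_k=C_a$.

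Thus the users form $t$ groups of size $q$, and every label contains one user from each group. We identify the labels with words of $[q]^t$.

$\bullet$ {\bf Step 3: The rows form a code.}
Equality in the first inequality of~\eqref{eq:c} says that $A_{t-1}$ determines $f^*$. Every $(t-1)$-tuple of every row label occurs with positive probability together with that row. So no two rows share $t-1$ users. The row labels therefore form a code $\mathcal C$ with $q^{t-1}$ words and minimum distance at least $2$.

The label of an integer cell is the corresponding entry of $\mathbf P_{\mathcal C}$. Every word outside $\mathcal C$ occurs in this way. There are $(q-1)q^{t-1}$ such words and $S=F(K-t)/t=(q-1)q^{t-1}$ integers. Distinct integers thus have distinct labels, and $\mathbf P=\mathbf P_{\mathcal C}$ up to renaming.

\section{Proof of Corollary~\ref{cor:large}}\label{app:large}
We use the conjugate of a PDA~\cite{CJTY}. The conjugate of $\mathbf P$ has rows $s\in[S]$. Its entry in cell $(s,k)$ is $f$ if $p_{f,k}=s$, and is a star if $s$ does not occur in column $k$.

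Suppose that two distinct cells $(s,k)$ and $(s',k')$ contain the same $f$. Then $k\ne k'$ and $p_{f,k'}\ne*$. By C2, the integer $s$ does not occur in column $k'$ of $\mathbf P$. Likewise, $s'$ does not occur in column $k$. So the conjugate is a PDA with $S$ rows, $F$ integers, and $F-Z$ integer cells per column. The conjugate of $\mathbf P_{\mathcal C}$, for a code of length $m$, has the parameters claimed in the corollary.

For the converse, let $Z/F=1-1/q$ and $\xi=F-(q-1)S\ge0$. The conjugate has
\[
F'=S,\qquad n=qS+\xi,\qquad Y'=KS-mF=m(S-\xi).
\]
Consequently,
\[
KF'=m(n-\xi),\qquad KF'-qY'=K\xi,\qquad KY'-2mKF'+m^2n=-m(K-m)\xi\le0 .
\]
The last term of~\eqref{eq:key} vanishes because $m\ge10q$. Proposition~\ref{prop:key} now gives
\[
n\ln n\ge m(n-\xi)\ln q+mq\,\xi\ge mn\ln q .
\]
Hence $n\ge q^m$. Since $n=F+S\le qF/(q-1)$, we conclude that $F\ge(q-1)q^{m-1}$.

\end{document}
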